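# Compressed Sensing with 1D Total Variation: Sharp Sampling Rates for Uniform Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of piecewise constant vectors in $\mathbb R^n$ from $m$ Gaussian measurements by total variation minimization. Genzel, März, and Seidel proved that a fixed signal with $s$ jumps and separation constant $\Delta$ is recovered when $m\gtrsim \Delta^{-1}s\log^2 n$. We show that $e\,s\log(n/s)+Cs/\sqrt\Delta$ measurements recover all such signals at once, and that both terms are needed. As $n/s\to\infty$ with $\Delta$ bounded away from $1$, the threshold for uniform recovery is
$$(e+o(1))\,s\log(n/s)+\Theta(s/\sqrt\Delta).$$
When the first term dominates, we also determine the exponential rate of the number of unrecoverable jump patterns below the threshold, and of the failure probability above it. The guarantee is robust to noise and stable, with an approximation error of optimal order.

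**MSC classes.** 94A12, 60D05, 52A22.

## 1 Introduction

Compressed sensing [CRT06, Don06] reconstructs a structured vector $x^*\in\mathbb R^n$ from a short list of linear measurements $y=Ax^*\in\mathbb R^m$. For piecewise constant signals, the usual decoder goes back to [ROF92]:
$$\min_{x\in\mathbb R^n}\|\nabla x\|_1\quad\text{subject to}\quad Ax=y,\tag{TV-1}$$
where $(\nabla x)_j=x_{j+1}-x_j$. We say that $x^*$ is *recovered* if it is the unique minimizer. Throughout, $A$ has independent standard Gaussian entries.

The performance of (TV-1) depends on the location of the jumps as well as on their number. Since a measurement device is built once and then applied to many signals, we ask:

> *How many Gaussian measurements are needed so that a single matrix recovers every signal whose jumps are well separated?*

### 1.1 Prior Art

Cai and Xu [CX15] showed that recovering all signals with $s$ jumps requires order $\sqrt{sn}$ measurements, and that order $\sqrt{sn}\log n$ suffices. Genzel, März, and Seidel [GMS20] improved this for a fixed signal whose constant pieces have length at least $\Delta n/(s+1)$. Their main theorem needs $m\gtrsim\Delta^{-1}s\log^2n$, provided that $\Delta\ge 8s/n$. They raised three further issues: uniformity over the separated class, an averaged separation condition, and a stability bound in terms of the $\ell^1$ tail of the gradient.

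Genzel and Stollenwerk [GS20, Example 3.3] obtained a uniform guarantee with order $s\log^2n$ measurements for a TV-constrained program. A better benchmark comes from denoising. The risk bounds of Guntuboyina, Lieu, Chatterjee, and Sen [GLCS20] bound the statistical dimension of the descent cone by $C\Delta^{-1}s\log(en/s)$, and only require separation between jumps of opposite sign or at the boundary. A union bound turns this into a uniform guarantee of the same order. The phase transition for a fixed signal is characterized implicitly in [ZXCL15].

| Signals | Sufficient $m$ | Source |
|---|---|---|
| all with $s$ jumps | $C\sqrt{sn}\log n$ | [CX15] |
| one $\Delta$-separated | $C\Delta^{-1}s\log^2n$ | [GMS20] |
| all $\Delta$-separated | $C\Delta^{-1}s\log(en/s)$ | [GLCS20] and a union bound |
| all $\Delta$-separated | $e\,s\log(n/s)+Cs/\sqrt\Delta$, with a converse | this paper |

The distinction between thresholds for one signal and for all signals was developed for $\ell^1$ minimization by Donoho and Tanner [DT09]. The constant $e$ appears in a first moment bound of Kabluchko and Marynych [KM21, Theorem 6.3]: for fixed $k$, the convex hull of an $n$-step random walk in dimension at least $(e+\varepsilon)k\log n$ is $k$-neighborly with high probability. Related results for monotone signals are in [KS22]. Both works use exact face-counting formulas for Weyl chambers, which do not cover the descent cones of (TV-1).

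### 1.2 Our Contributions and Overview

1. Theorem 2.2 is a non-asymptotic guarantee that holds for all signals simultaneously. It has no separation hypothesis: the required number of measurements depends explicitly on the signal.
2. Theorem 2.3 is a converse for the whole range of $\Delta$ bounded away from $1$. It shows that the constant $e$ and the order $s/\sqrt\Delta$ are both optimal, and that the two costs add up.
3. Theorem 2.5 gives the exact exponent of failure on both sides of the threshold.
4. Theorem 2.8 gives stable and robust recovery with the same leading constant.

We do not determine the constant in front of $s/\sqrt\Delta$; see Subsection 2.5.

### 1.3 Notation

Logarithms are natural. The letter $C$ denotes universal constants, and a subscript indicates dependence on a parameter. We write $\|\cdot\|$ for the Euclidean or operator norm, $B$ for the Euclidean unit ball, and $\Pi_K$ for the projection onto a closed convex set $K$. The vector $\mathbf 1_{(a,b]}$ is the indicator of $\{a+1,\dots,b\}$. The mean width of $T$ is $w(T)=\mathbb E\sup_{v\in T}\langle g,v\rangle$, with $g$ standard Gaussian. Finally,
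$$L=n/s,\qquad \mu=s\log L,\qquad \psi(c)=c(1-\log c).$$

## 2 Main Results

### 2.1 Jump Patterns and Separation

**Definition 2.1.** The *pattern* of a non-constant $x\in\mathbb R^n$ is $\sigma=\operatorname{sign}(\nabla x)$, extended by $\sigma_0=\sigma_n=0$. Let $\nu_1<\dots<\nu_s$ be its support, and set $\nu_0=0$, $\nu_{s+1}=n$, and $n_i=\nu_i-\nu_{i-1}$. The $i$-th segment is *extremal* if $\sigma_{\nu_{i-1}}\ne\sigma_{\nu_i}$. We put
$$H=H(\sigma)=\sum_{i\text{ extremal}}\frac1{n_i}.$$
As in [GMS20], the pattern is *$\Delta$-separated* if $n_i\ge\Delta n/(s+1)$ for all $i$.

A variant of $H$ is used in [GLCS20]. The first and last segments are always extremal, so $H>0$. A $\Delta$-separated pattern satisfies
$$\sqrt{nH}\le (s+1)/\sqrt\Delta.\tag{2.1}$$
The averaged condition proposed in [GMS20, Subsection 2.5] also implies (2.1). Every pattern is $\Delta$-separated for $\Delta=(s+1)/n$, so we always assume $(s+1)/n\le\Delta\le1$.

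### 2.2 TV Minimization for Exact Uniform Recovery

**Theorem 2.2 (Uniform recovery).** *Let $u>0$. With probability at least $1-e^{-u}$, the program (TV-1) recovers every non-constant signal whose pattern satisfies*
$$m\ge e\,s\log(n/s)+C\big(s+\sqrt{nH}\big)+u.$$
*In particular, $m\ge e\,s\log(n/s)+Cs/\sqrt\Delta+u$ measurements suffice for all $\Delta$-separated signals with $s$ jumps.*

In the asymptotic statements below, $s$, $\Delta$, and $m$ may depend on $n$. The sparsity $s$ may stay bounded.

**Theorem 2.3 (Converse).** *Let $n/s\to\infty$ and $\limsup\Delta<1$, and fix $\varepsilon>0$. If*
$$m\le(e-\varepsilon)\,s\log(n/s)+\frac{s}{100\sqrt\Delta},$$
*then with probability tending to one, some $\Delta$-separated signal with $s$ jumps is not recovered.*

Let $m^*$ be the least $m$ for which all $\Delta$-separated signals with $s$ jumps are recovered with probability at least $1/2$. The two theorems immediately give the following.

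**Corollary 2.4.** *If $n/s\to\infty$ and $\limsup\Delta<1$, then*
$$(e-o(1))\,s\log\frac ns+\frac{s}{100\sqrt\Delta}\le m^*\le e\,s\log\frac ns+\frac{Cs}{\sqrt\Delta}.$$
*Hence $m^*\sim e\,s\log(n/s)$ if and only if $\Delta\log^2(n/s)\to\infty$.*

At $\Delta=(s+1)/n$, the order is $\sqrt{sn}$, in agreement with the lower bound of [CX15].

Whether a signal is recovered depends only on its pattern. Let $Z$ be the number of $\Delta$-separated patterns with $s$ jumps that are not recovered. There are at most $(2eL)^s$ patterns with $s$ jumps in total.

**Theorem 2.5 (Failure exponent).** *Let $L\to\infty$, $\limsup\Delta<1$, and $\Delta\log^2L\to\infty$. Suppose that $m/\mu\to c\in(1,\infty)$.*

*(a) If $c<e$, then $\mu^{-1}\log Z\to\psi(c)$ in probability.*

*(b) If $c>e$, then $\mu^{-1}\log\mathbb P(Z\ge1)\to\psi(c)$.*

The exponent $\psi(c)$ decreases from $1$ at $c=1$ to $0$ at $c=e$.

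### 2.3 The Geometry of Uniform Recovery

For a pattern $\sigma$ with support $S$, define the sublinear function
$$f_\sigma(v)=\langle\sigma,\nabla v\rangle+\|(\nabla v)_{S^c}\|_1=\max_{w\in\mathcal F_\sigma}\langle w,\nabla v\rangle,$$
where $\mathcal F_\sigma=\{w\in[-1,1]^{n-1}:w_S=\sigma_S\}$. This is the directional derivative of $\|\nabla\cdot\|_1$ at any signal $x$ with pattern $\sigma$. Thus $x$ is recovered if and only if $f_\sigma>0$ on $\ker A\setminus\{0\}$.

Recovery therefore succeeds if, for some $\tau>0$, the quantity
$$X_\sigma(\tau)=\min_{\|v\|=1}\big(\|Av\|+\tau f_\sigma(v)\big)$$
is positive. In the other direction,
$$A\{f_\sigma\le0\}=\mathbb R^m\quad\Longrightarrow\quad x\text{ is not recovered}.\tag{2.2}$$
Indeed, if $Av=Ax$ and $f_\sigma(v)\le0$, then $v-x\in\ker A$ and $f_\sigma(v-x)\le f_\sigma(-x)<0$.

All our theorems follow from the next two propositions and the constructions in their proofs.

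**Proposition 2.6.** *For every pattern $\sigma$ and all $z>1$, $\tau>0$, and $\varepsilon\ge0$,*
$$\mathbb P\big(X_\sigma(\tau)\le\varepsilon\sqrt m\big)\le2\exp\Big(-m\log z+\varepsilon zm+(z-1)\mu+C_z\big(s+\tfrac n{\tau^2}+\tau^2H\big)\Big).$$

**Proposition 2.7.** *Let $L\to\infty$ and $\limsup\Delta<1$. Fix $1<c<z$ and $\psi'<\psi(z)$. Assume one of the following:*

*(I) $\Delta\log^2L\to\infty$ and $m=\lfloor c\mu\rfloor$.*

*(II) $\Delta\log^2L$ has a limit in $(0,\infty)$ and $m=\lfloor c\mu+s/(100\sqrt\Delta)\rfloor$.*

*If $\psi'>0$, then $\mathbb P(Z\ge e^{\psi'\mu})\to1$. If $\psi'<0$, then eventually $\mathbb P(Z\ge1)\ge e^{\psi'\mu}$.*

Here is a roadmap. Near each jump, the descent cone contains two cones of monotone vectors. Heuristically, the Gaussian projection onto their product lands in a face whose dimension is Poisson with mean $\mu$, and recovery fails when this dimension exceeds $m$. Multiplying the Poisson tail by the $e^{\mu}$ available patterns gives $e^{\psi(c)\mu}$.

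To prove Proposition 2.6, we view the dual problem as a taut string in a strip, as in [MG97]. We show that only one wall of the strip matters close to a jump. Gordon's inequality, in the exponential form used by Stojnic [Sto13], then gives the tail bound.

To prove Proposition 2.7, we arrange jump positions on a product of trees and use a multiscale second moment argument (see [Kis15] for this technique). The difficulty is that failure is a global event that does not split over scales. Lemma 4.4 provides a random null vector whose behavior does split. We then raise the resulting probability by concentration, following an idea of Frieze [Fri90].

### 2.4 TV Minimization for Stable and Robust Recovery

For noisy data with $\|y-Ax^*\|\le\eta$, consider
$$\min_{x\in\mathbb R^n}\|\nabla x\|_1\quad\text{subject to}\quad\|Ax-y\|\le\eta.\tag{TV-1$_\eta$}$$

**Theorem 2.8.** *Let $0<\varepsilon\le1$ and $u>0$. With probability at least $1-e^{-u}$, the following holds for every pattern $\sigma$, with support $S$, such that*
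$$m\ge(1+\varepsilon)\big(e\,s\log(n/s)+u\big)\quad\text{and}\quad m\ge C\varepsilon^{-1}\big(s+\sqrt{nH}\big).$$
*If $x^*\in\mathbb R^n$ satisfies $\sigma_j(\nabla x^*)_j\ge0$ for all $j$, then every minimizer $\hat x$ of (TV-1$_\eta$) obeys*
$$\|\hat x-x^*\|\le C\varepsilon^{-3/2}\,\frac{\sqrt n}{m}\,\|(\nabla x^*)_{S^c}\|_1+C\varepsilon^{-1}\frac{\eta}{\sqrt m}.$$

In particular, the bound applies to every $x^*$ and every $\Delta$-separated set $S$ for which $m$ is large enough, since the signs on $S$ can be chosen to match $x^*$.

**Remark 2.9.** The factor $\sqrt n/m$ is optimal for every matrix and decoder when $m<n$. Take $m+1$ disjoint intervals of length $\lfloor n/(m+1)\rfloor$. Some nonzero combination $v$ of their indicators lies in $\ker A$, and Cauchy–Schwarz gives
$$\|v\|\ge\frac{\sqrt n}{3(m+1)}\|\nabla v\|_1.$$
No decoder can distinguish $v$ from $-v$, so it errs by at least $\|v\|$ on one of them. Consequently, the factor $1/\sqrt s$ discussed in [GMS20, Subsection 2.4] cannot hold uniformly when $m\ll\sqrt{sn}$.

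### 2.5 Limitations and Possible Refinements

When $\Delta\log^2L$ stays bounded, Corollary 2.4 determines $m^*$ only up to a constant factor. Our converse is also asymptotic, and its $o(1)$ term is not quantified. Some restriction near $\Delta=1$ is necessary, since at $\Delta=1$ there is at most one admissible support.

## 3 Conclusion and Outlook

The cost of uniform TV recovery has two parts. The freedom to place the jumps costs $e\,s\log(n/s)$ measurements, and short extremal segments cost a further $s/\sqrt\Delta$ up to constants. The two parts are comparable at $\Delta\asymp\log^{-2}(n/s)$.

The exact threshold in that window remains open. There, all candidate patterns share a large flat region, so we do not expect the union bound to be sharp.

## 4 Proofs

### 4.1 Standard Tools and the Monotone Cone

Let $G$, $g$, $h$, and $\zeta$ be independent standard Gaussian objects: a matrix with $m$ rows, a vector in its domain, a vector in $\mathbb R^m$, and a scalar. We use the following facts from [Gor85, Gor88, Ver18].

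- **(T1)** If $F$ is $1$-Lipschitz, then $\mathbb P(F(g)-\mathbb EF(g)\ge t)\le e^{-t^2/2}$. Hence $\log\mathbb Ee^{\theta F^2}\le C_\theta(1+\mathbb EF^2)$ for $0<\theta<1/2$.
- **(T2)** For continuous $\varphi$, the variable $\zeta+\min_{\|v\|=1}(\|Gv\|+\varphi(v))$ stochastically dominates $\|h\|+\min_{\|v\|=1}(\langle g,v\rangle+\varphi(v))$.
- **(T3)** For compact $T\subset rB$ and any linear map $R$, we have $w(RT)\le\|R\|w(T)$ and
$$\mathbb E\min_{\|y\|=1}\max_{v\in T}\langle y,Gv\rangle\ge w(T)-r\sqrt m,\qquad \mathbb E\max_{v\in T}\|Gv\|\le w(T)+r\sqrt m.$$
- **(T4)** A uniformly random subspace of codimension $k$ misses a closed subset of the sphere of mean width at most $\frac23\sqrt k$ with probability $1-o(1)$, as $k\to\infty$.

Let $\mathcal C$ be a polyhedral cone, and let $F$ be a face with span $V$ and normal cone $N_F\subset V^\perp$. Then $\Pi_{\mathcal C}g\in\operatorname{relint}F$ exactly when $\Pi_Vg\in\operatorname{relint}F$ and $\Pi_{V^\perp}g\in N_F$. In that case $\Pi_{\mathcal C}g=\Pi_Vg$. Writing $\mathbb P_V$ for the standard Gaussian measure on $V$, we get
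$$\mathbb P(\Pi_{\mathcal C}g\in\mathcal T)=\mathbb P_V(\mathcal T)\,\mathbb P_{V^\perp}(N_F),\qquad \mathcal T\subset\operatorname{relint}F.\tag{4.1}$$
Given its face and its direction, the norm of $\Pi_{\mathcal C}g$ has the $\chi$ distribution with $\dim F$ degrees of freedom; see also [ALMT14].

Fix $z>1$ and set $\theta=(1-z^{-2})/2$. Let $\mathcal W_M=\{v\in\mathbb R^M:v_1\ge\dots\ge v_M\ge0\}$. A vector in $\mathcal W_M$ with $k$ distinct positive values is described by its run lengths $\ell_1,\dots,\ell_k$ and its *amplitudes* $\xi_1,\dots,\xi_k$, where the value on the $i$-th run is $\xi_i/\sqrt{\ell_i}$. We call the vector *$\gamma$-regular* if

- $k=\lceil\frac z2\log M\rceil$,
- successive positive values differ by a factor of at least $e^\gamma$, and
- $\min_i\xi_i\ge\gamma^2\max_i\xi_i$.

Regularity is invariant under positive scaling. Part (a) of the next lemma is classical; see [KVZ17].

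**Lemma 4.1.** *(a) We have $\mathbb E\exp(\theta\|\Pi_{\mathcal W_M}g\|^2)\le(eM)^{(z-1)/2}$ and $\mathbb E\|\Pi_{\mathcal W_M}g\|^2\le\frac12(1+\log M)$.*

*(b) For every $\psi''<\psi(z)$, there is $\gamma\in(0,1)$ such that $p=\mathbb P(\Pi_{\mathcal W_M}g\text{ is }\gamma\text{-regular})^2$ satisfies $Mp\ge M^{\psi''}$ for all large $M$.*

*Proof.* Consider the face with runs $\ell_1,\dots,\ell_k$ followed by $r$ zeros. Its normal cone consists of the vectors whose partial sums are nonpositive and vanish at the end of each run. By Sparre Andersen's theorems [SA54], a Gaussian bridge of length $\ell$ stays nonpositive with probability $1/\ell$. A Gaussian walk of length $r$ does so with probability $\pi_r=\binom{2r}r4^{-r}$.

Let $\lambda$ be the measure on $\mathbb N\times(0,\infty)$ with density $\ell^{-1}(2\pi)^{-1/2}e^{-\xi^2/2}$, and set $\pi_r=0$ for $r<0$. By (4.1), every nonnegative symmetric function $\Phi$ of the pairs $(\ell_i,\xi_i)$ satisfies
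$$\mathbb E\Phi=\sum_{k\ge0}\frac1{k!}\int\Phi\;\pi_{M-\ell_1-\dots-\ell_k}\,d\lambda^{\otimes k}.\tag{4.2}$$

(a) We have $\sum_r\pi_rx^r=(1-x)^{-1/2}$ and $\mathbb E[e^{\theta\zeta^2};\zeta>0]=z/2$. So the exponential moment is the coefficient of $x^M$ in $(1-x)^{-(z+1)/2}$, which equals $\prod_{j\le M}(1+\frac{z-1}{2j})$. This gives the first bound. Differentiating the product at $z=1$ gives the second.

(b) Restrict $\lambda$ to $1/\gamma\le\ell\le M/k$ and $\gamma\le\xi\le1/\gamma$. Its mass is then $(a_\gamma+o(1))\log M$, where $a_\gamma=\mathbb P(\gamma\le\zeta\le1/\gamma)$.

For any $t$, the set $\{|\log(\xi/\sqrt\ell)-t|<\gamma\}$ has mass at most $3\gamma$. Indeed, for fixed $\xi$ it confines $\ell$ to an interval $(x,e^{4\gamma}x)$, on which $\sum1/\ell\le5\gamma$. Choose the $k$ pairs one after another, and use $\pi_r\ge1/(2\sqrt M)$ for $0\le r\le M$. Then (4.2) gives
$$\sqrt p\ge\frac{\big((a_\gamma+o(1))\log M-3\gamma k\big)^k}{2\sqrt M\,k!}.$$
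By Stirling's formula, $Mp\ge M^{z\log(e(2a_\gamma/z-3\gamma))+o(1)}$. The exponent tends to $\psi(z)$ as $\gamma\to0$. ∎

### 4.2 Proof of Proposition 2.6

#### Step 1: Reduction to an Exponential Moment

With the convention $w_0=w_n=0$, set
$$\mathcal E_\sigma=\operatorname{dist}^2(g,\tau\nabla^{\mathsf T}\mathcal F_\sigma)=\min_{w\in\mathcal F_\sigma}\sum_{t=1}^n(g_t+\tau w_t-\tau w_{t-1})^2.$$
Every unit vector $v$ satisfies $\langle g,v\rangle-\tau f_\sigma(v)\le\sqrt{\mathcal E_\sigma}$. Let $\kappa=(z-1/z)\sqrt m$. By (T2) and the inequality $\kappa x\le\theta x^2+\kappa^2/(4\theta)$,
$$e^{\kappa^2/2}\,\mathbb Ee^{-\kappa X_\sigma(\tau)}\le e^{\kappa^2/(4\theta)}\;\mathbb Ee^{-\kappa\|h\|}\;\mathbb Ee^{\theta\mathcal E_\sigma}.$$

In the density of $\|h\|$, use $-x^2/2\le b^2/2-bx$ with $b=\sqrt m/z$. Integration and the duplication formula give
$$\mathbb Ee^{-\kappa\|h\|}\le\frac{e^{b^2/2}\,\mathbb E|\zeta|^m}{(z\sqrt m)^m}\le2z^{-m}e^{-\theta m},$$
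where we used $\mathbb E|\zeta|^m\le2(m/e)^{m/2}$. Since $\kappa^2/(4\theta)-\kappa^2/2=\theta m$, Markov's inequality yields
$$\mathbb P\big(X_\sigma(\tau)\le\varepsilon\sqrt m\big)\le2z^{-m}e^{\varepsilon zm}\,\mathbb Ee^{\theta\mathcal E_\sigma}.\tag{4.3}$$

We bound $\mathcal E_\sigma$ by prescribing $w$ at selected positions. This splits the minimization into independent pieces. Measuring the distance from one wall of the strip, each piece has the form
$$\mathcal E_{\ell,r}(a,b)=\min\Big\{\sum_{t=1}^\ell(g_t-\phi_t+\phi_{t-1})^2:\ \phi_0=a,\ \phi_\ell=b,\ 0\le\phi_t\le2r\Big\}.$$
Its square root is a distance to a set, so it is $1$-Lipschitz in $g$. Write $S_t=g_1+\dots+g_t$.

#### Step 2: Pieces Away from the Walls

**Lemma 4.2.** *If $0<a,b\le r$ and $0<\theta'<1/2$, then*
$$\log\mathbb Ee^{\theta'\mathcal E_{\ell,r}(a,b)}\le C_{\theta'}\Big(1+\frac{\ell}{\min(a,b)^2}+\frac{(a-b)^2}{\ell}\Big).$$

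*Proof.* Let $\rho=\min(a,b)$. Starting from $[0,\ell]$, bisect an interval as evenly as possible whenever $S$ deviates from its chord on that interval by more than $\rho$. Let $\tilde S$ interpolate $S$ linearly on the final partition, so that $|S-\tilde S|\le\rho$.

Splitting an interval $I$ increases $\|\nabla\tilde S\|^2$ by the square of a standard Gaussian Haar coefficient. The Brownian bridge tail bound shows that $I$ is split with probability at most $2e^{-2\rho^2/|I|}$. At depth $j$ there are at most $2^j$ intervals, and those that can be split have length at most $2^{1-j}\ell$. By Cauchy–Schwarz,
$$\mathbb E\|\nabla\tilde S\|^2\le1+\sqrt6\sum_{j\ge0}2^je^{-2^j\rho^2/(2\ell)}\le1+C\ell/\rho^2.$$

The path $\phi_t=a+(b-a)t/\ell+S_t-\tilde S_t$ is feasible. Its energy is at most $2\|\nabla\tilde S\|^2+2(a-b)^2/\ell$. Now apply (T1). ∎

#### Step 3: Pieces That Start at a Wall

**Lemma 4.3.** *For all $\ell\ge1$ and $r>0$,*
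$$\log\mathbb Ee^{\theta\mathcal E_{\ell,r}(0,r)}\le\frac{z-1}2\log\ell+C_z\Big(1+\frac\ell{r^2}+\frac{r^2}\ell\Big).$$

*Proof.* If $r<2$ or $\ell<8$, then $\ell\le8+4\ell/r^2$. In this case a linear path and (T1) suffice.

Otherwise, let $N\ge1$ be the largest integer with $2^N\le r$ and $2\cdot4^N\le\ell$. For $0\le j\le N$, put $r_j=2^{N-j}$ and $t_j=r_j^2$, and let $t_{N+1}=0$. Prescribe $\phi_{t_0}=r_0$. Lemma 4.2 handles $[t_0,\ell]$, because $\ell-t_0\ge\ell/2$ and $\ell/r_0^2\le8+4\ell/r^2$. It remains to show that the minimal energy $\mathcal E$ on $[0,t_0]$ satisfies $\mathbb Ee^{\theta\mathcal E}\le C_z\ell^{(z-1)/2}$.

Set $b_j=\frac1{12}(3/4)^jr_0$. For $2\le j\le N+1$, let $O_j$ be the event that
$$\max_{t_j\le t\le t_{j-1}}|S_t-S_{t_j}|>b_j,$$
and let $O_1$ be the sure event. Lévy's maximal inequality gives $\mathbb P(O_j)\le Ce^{-(9/4)^j/C}$. Let $j^*$ be the largest index for which $O_j$ occurs.

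Fix $j\le N$, and suppose that no $O_i$ with $i>j$ occurs. This event depends only on $g_1,\dots,g_{t_j}$, and it implies $\max_{t\le t_j}|S_t|\le3b_j$. Let $\underline S$ be the greatest nonincreasing convex minorant of $S$ on $[0,t_j]$. Its vector of increments $\bar g$ is the projection of $(g_1,\dots,g_{t_j})$ onto $-\mathcal W_{t_j}$. Choose
$$\phi_t=S_t-\underline S_t+t/r_j,\qquad 0\le t\le t_j.$$
Then $0\le\phi_t\le6b_j+r_j\le r_0$ and $\phi_{t_j}\ge r_j$. The energy of this part is
$$\|\bar g\|^2+2|\underline S_{t_j}|/r_j+1\le\|\bar g\|^2+(3/2)^j+1.$$

Next prescribe $\phi_{t_i}=\max(\phi_{t_j},r_i)$ for $0\le i<j$. The piece $[t_i,t_{i-1}]$ has length $3r_i^2$. Its end values lie in $[r_i,r_0]$ and differ by at most $r_i$. By Lemma 4.2, the total energy $\mathcal E'$ of these $j$ pieces satisfies
$$\mathbb E\big[e^{\theta'\mathcal E'}\mid g_1,\dots,g_{t_j}\big]\le e^{C_zj}$$
for a fixed $\theta'\in(\theta,1/2)$.

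The event $O_j$ is independent of $g_1,\dots,g_{t_j}$. The conditional Hölder inequality and Lemma 4.1(a) therefore give
$$\mathbb E[e^{\theta\mathcal E};\,j^*=j]\le(e\ell)^{(z-1)/2}\exp\big(C_z(3/2)^j-(9/4)^j/C_z\big).$$

The same bound holds for $j=N+1$. In that case, prescribe $\phi_{t_i}=r_i$ for all $i\le N$. The first step costs $(g_1-1)^2$, and Lemma 4.2 and Hölder's inequality apply as before. Summing over $j$ proves the lemma. ∎

#### Step 4: Assembling the Pieces

Reflections and time reversal do not change the law of a piece.

- Each of the two boundary segments is one piece as in Lemma 4.3, with $r=\tau$.
- An interior segment with $n_i\ge2$ is cut into two pieces of length at least $n_i/3$. If the segment is extremal, we prescribe $w=0$ at the cut and take $r=\tau$. Otherwise both ends lie on the same wall, and we place the cut at distance $r=\min(\tau,\sqrt{n_i})$ from that wall.
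- An interior segment of length one has energy $(g_{\nu_i}+\tau\sigma_{\nu_i}-\tau\sigma_{\nu_{i-1}})^2$. We count it as two pieces of length one.

Apart from the logarithmic terms, segment $i$ contributes at most $C_z(1+n_i/\tau^2)$, plus $C_z\tau^2/n_i$ if it is extremal. There are $2s$ pieces of total length at most $2n$. By concavity, the logarithms of their lengths sum to at most $2\mu$. Hence
$$\log\mathbb Ee^{\theta\mathcal E_\sigma}\le(z-1)\mu+C_z(s+n/\tau^2+\tau^2H).$$
Together with (4.3), this proves Proposition 2.6. ∎

### 4.3 Proof of Theorems 2.2 and 2.8

Take $z=e$, and let $C_1$ be the corresponding constant in Proposition 2.6. There are at most $(2en/s)^s$ patterns with $s$ jumps, and $2\sum_{s\ge1}(2e^{-2})^s<1$. By a union bound, it suffices to show that each pattern satisfying the hypothesis fails with probability at most
$$2e^{-u}(n/s)^{-s}e^{-3s}.\tag{4.4}$$

For Theorem 2.2, this follows from Proposition 2.6 with $\varepsilon=0$ and $\tau^2=\sqrt{n/H}$. The second assertion of the theorem follows from (2.1).

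For Theorem 2.8, choose $\tau^2=8C_1n/(\varepsilon m)$, and apply the proposition with $\varepsilon/24$ in place of $\varepsilon$. If $C$ is large enough, each of the four terms
$$e\varepsilon m/24,\qquad C_1n/\tau^2,\qquad C_1\tau^2H,\qquad (C_1+3)s$$
is at most $\varepsilon m/8$. Since $(1-\varepsilon/2)(1+\varepsilon)\ge1$, the probability that $X_\sigma(\tau)\le\varepsilon\sqrt m/24$ is at most (4.4).

Now let $v=\hat x-x^*$, so that $\|Av\|\le2\eta$. Minimality of $\hat x$ gives
$$0\ge\|\nabla(x^*+v)\|_1-\|\nabla x^*\|_1\ge f_\sigma(v)-2\|(\nabla x^*)_{S^c}\|_1.$$
Outside the exceptional event, we conclude that
$$\frac{\varepsilon\sqrt m}{24}\|v\|\le\|Av\|+\tau f_\sigma(v)\le2\eta+2\tau\|(\nabla x^*)_{S^c}\|_1.$$
This is the claimed bound. ∎

### 4.4 Proof of Proposition 2.7

Choose $\psi''\in(\psi',\psi(z))$ with the same sign as $\psi'$, and take $\gamma$ from Lemma 4.1(b). We will fix a large integer $D$, and then an integer $M$ that is large in terms of $D$. Neither depends on $n$. All estimates are meant for sufficiently large $n$.

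Put $\ell=\lceil\Delta n/(s+1)\rceil$. All patterns below have alternating signs.

#### Step 1(a): Descent Directions in the Flat Region

This substep is used only when $\Delta\to0$. Suppose that $\nu_s\le n/2$, and set $d_0=\lfloor\frac14\sqrt{sn/\ell}\rfloor$. Then
$$\frac{s}{6\sqrt\Delta}\le d_0\le\frac s{\sqrt\Delta}.$$
Choose $d_0$ disjoint intervals of length $\lfloor n/(2d_0)\rfloor$ in $(n/2,n]$, with normalized indicators $\chi_1,\dots,\chi_{d_0}$. For $(a,v)\in\mathbb R\times\mathbb R^{d_0}$, define
$$T_0(a,v)=\frac a{\sqrt{s\ell}}\sum_{i=1}^s\sigma_{\nu_i}\mathbf 1_{(\nu_{i-1},\nu_i]}+\sum_{j=1}^{d_0}v_j\chi_j.$$

Because the signs alternate, $f_\sigma(\sigma_{\nu_i}\mathbf 1_{(\nu_{i-1},\nu_i]})\le-1$. The second sum has total variation at most $4d_0\|v\|/\sqrt n\le\sqrt{s/\ell}\,\|v\|$. Hence $T_0$ maps the cone $\hat{\mathcal C}_0=\{a\ge\|v\|\}$ into $\{f_\sigma\le0\}$.

We also use the smaller polyhedral cone $\mathcal C_0=\{\|v\|_\infty\le a/(2\sqrt{d_0})\}$. Test it with $a=1$ and $v_j=\operatorname{sign}(g_j)/(2\sqrt{d_0})$. This shows that
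$$\mathbb E\|\Pi_{\mathcal C_0}g\|^2\ge w(\mathcal C_0\cap B)^2\ge\frac{2d_0}{5\pi}\ge\frac{d_0}8.\tag{4.5}$$
The left side is the expected dimension of the face containing $\Pi_{\mathcal C_0}g$, and this dimension is at most $d_0+1$. So there is an integer $k_0\ge d_0/16$ such that the dimension equals $k_0$ with probability at least $1/(32(d_0+1))$.

In case (I), we omit this factor everywhere and set $d_0=k_0=0$.

#### Step 1(b): Nested Descent Directions near the Jumps

Let $Q=3M(D+1)$, and let $K$ be the largest integer with $Q^K\le\ell/\log L$. Put $h_j=Q^{K-j}$. In both cases (I) and (II),
$$sK\log Q=(1+o(1))\mu,\qquad M^{sK}\le e^\mu.\tag{4.6}$$

Starting at the left end of the signal, alternate $s$ *stretches* of length $\ell$ with $s$ *windows* of length $h_0$. At least $\ell$ positions remain, and in case (II) all windows lie in the first half. Choosing one jump in each window therefore gives a $\Delta$-separated pattern.

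Call each window a *core* of level $0$. Divide each core of level $j-1$ into $3M$ consecutive cells. Each cell consists of a *body* of length $Dh_j$ followed by a core of level $j$, which has length $h_j$. Bodies of all levels are pairwise disjoint.

An *address* $J$ selects, in each window and at each level $1,\dots,K$, one of the middle $M$ cells of the previously selected core. In window $i$, the final core is a single position $\nu_i$. Thus the $M^{sK}$ addresses define distinct patterns $\sigma^J$.

Fix an address, a window $i$, a level $j$, and a side (left or right). We call this choice of $(i,j,\text{side})$ a *block*. Number the $M$ level-$j$ bodies nearest to $\nu_i$ on that side, moving outward. Let $I_r$ be the interval from the jump to the far end of the $r$-th body. Thus $I_r$ has the form $(t,\nu_i]$ on the left and $(\nu_i,t]$ on the right. Map $v\in\mathbb R^M$, with $v_{M+1}=0$, to
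$$\pm\frac{\sigma_{\nu_i}}{\sqrt{Dh_j}}\sum_{r=1}^M(v_r-v_{r+1})\mathbf 1_{I_r},$$
with the plus sign on the left and the minus sign on the right.

Each vector $\pm\sigma_{\nu_i}\mathbf 1_{I_r}$ reduces the jump at $\nu_i$ by one unit and adds at most one unit of variation elsewhere. Hence the image of $\mathcal W_M$ lies in $\{f_\sigma\le0\}$. Adding the maps of all blocks to $T_0$, we obtain a linear map $T_J$ with
$$T_J\hat{\mathcal C}\subset\{f_{\sigma^J}\le0\},\qquad\hat{\mathcal C}=\hat{\mathcal C}_0\times\mathcal W_M^{2sK}.$$
We also put $\mathcal C=\mathcal C_0\times\mathcal W_M^{2sK}$.

Write $T_J=U_J+R_J$. Here $U_J$ keeps each block's values on its own $M$ bodies, and the values of $T_0$ outside the windows. The columns of $U_J$ are unit vectors with disjoint supports. We claim that
$$\|R_J\|\le3/\sqrt D.\tag{4.7}$$

Indeed, the remainder of a level-$j$ block with coefficients $v$ has Euclidean norm at most $\|v\|/\sqrt D$. Its entries are at most $\|v\|/\sqrt{Dh_j}$ in absolute value. The remainder of a block $v'$ at level $j'>j$ is supported on at most $h_{j'-1}$ positions. So the inner product of the two remainders is at most
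$$D^{-1}\sqrt{h_{j'-1}/h_j}\,\|v\|\|v'\|\le D^{-1}2^{-(j'-j-1)}\|v\|\|v'\|$$
in absolute value. Different windows and sides have disjoint supports, so the Schur test bounds the norm of the block part by $\sqrt{5/D}$. The remainder of $T_0$ has norm at most $\sqrt{h_0/\ell}=o(1)$. This proves (4.7).

#### Step 2: A Null Vector That Splits over Blocks

The identity in part (a) below is a form of the conic Crofton formula; see [ALMT14]. Part (b) is what makes the second moment tractable.

**Lemma 4.4.** *Let $\mathcal C$ be a polyhedral cone and $v=\Pi_{\mathcal C\cap\ker G}\,g$. Let $\mathcal T$ be a Borel set that is invariant under positive scaling and does not contain $0$.*

*(a) Suppose that $\mathcal T\subset\operatorname{relint}F$ for a face $F$ with span $V$ and $\dim V>m$. Then $\mathbb P(v\in\mathcal T)=\mathbb P(\Pi_{\mathcal C}g\in\mathcal T)$. Given $v\in\mathcal T$ and $\omega=v/\|v\|$, the row space of $G|_V$ is uniform among the $m$-dimensional subspaces of $V\cap\omega^\perp$, and its singular values have their unconditional law.*

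*(b) Suppose that $\mathcal C=\mathcal C_1\times\mathcal C_2$ and $\mathcal T\subset\mathcal C_2$, and split $G$, $g$, $v$ accordingly. Then almost surely*
$$\mathbb P(v_2\in\mathcal T\mid G_1,g_1)\le\mathbb P(\Pi_{\mathcal C_2}g_2\in\mathcal T).$$

*Proof.* We start with (b). We may assume that $\mathcal T\subset\operatorname{relint}F_2$ for a single face $F_2$, with span $V_2$. Let $F_1$ be a face of $\mathcal C_1$ with span $V_1$, and put $V=V_1\times V_2$.

If $\dim V\le m$, then $V\cap\ker G=\{0\}$ almost surely, so this face contributes nothing. Otherwise $G|_V$ is almost surely surjective. Define $\bar v=\Pi_{V\cap\ker G}\,g$, and let $y$ be the unique solution of $\Pi_V(g-G^{\mathsf T}y)=\bar v$. Both depend only on $G|_V$ and $\Pi_Vg$.

By the Karush–Kuhn–Tucker conditions, $v\in\operatorname{relint}F_1\times\mathcal T$ if and only if $\bar v_2\in\mathcal T$, $\Pi_{V_2^\perp}(g_2-G_2^{\mathsf T}y)\in N_{F_2}$, and the event
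$$\mathcal B_{F_1}=\big\{\bar v_1\in\operatorname{relint}F_1,\ \ \Pi_{V_1^\perp}(g_1-G_1^{\mathsf T}y)\in N_{F_1},\ \ \bar v_2\ne0\big\}$$
occurs.

Condition on $G_1$, $g_1$, $G_2|_{V_2}$, and $\Pi_{V_2}g_2$. The vector $\Pi_{V_2^\perp}(g_2-G_2^{\mathsf T}y)$ is then centered Gaussian with covariance $(1+\|y\|^2)\mathrm{Id}$. It lies in the cone $N_{F_2}$ with probability $\mathbb P_{V_2^\perp}(N_{F_2})$.

Next, an orthogonal map of $V_2$ preserves the law of $(G_2|_{V_2},\Pi_{V_2}g_2)$. It acts on $\bar v_2$ and fixes $y$, $\bar v_1$, and $\mathcal B_{F_1}$. So the direction of $\bar v_2$ is uniform given $\mathcal B_{F_1}$, $G_1$, and $g_1$. Therefore
$$\mathbb P(v\in\operatorname{relint}F_1\times\mathcal T\mid G_1,g_1)=\mathbb P_{V_2}(\mathcal T)\,\mathbb P_{V_2^\perp}(N_{F_2})\,\mathbb P(\mathcal B_{F_1}\mid G_1,g_1).\tag{4.8}$$

On $\mathcal B_{F_1}$, the same optimality conditions identify $\bar v$ with the projection of $g$ onto $(\mathcal C_1\times V_2)\cap\ker G$. This projection does not depend on $F_1$, so the events $\mathcal B_{F_1}$ are disjoint. Summing (4.8) over $F_1$ and using (4.1) proves (b).

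For (a), take the first factor to be trivial. Then $\mathcal B_{F_1}$ has probability one, and (4.8) is the claimed identity. The normal cone event is independent of $(G|_V,\Pi_Vg)$. Finally, the orthogonal group of $V$ preserves singular values and acts transitively on pairs consisting of an $m$-dimensional subspace and a unit vector orthogonal to it. This gives the conditional law. ∎

#### Step 3: The First Moment, with a Margin

Let $g\in\mathbb R^n$ be standard Gaussian and independent of $A$. For each address, $G_J=AU_J$ and $U_J^{\mathsf T}g$ are independent and standard Gaussian. Define
$$v_J=\Pi_{\mathcal C\cap\ker G_J}(U_J^{\mathsf T}g),\qquad \varrho_J=\min_{\|y\|=1}\ \max_{v\in\hat{\mathcal C}\cap2B}\langle y,G_Jv\rangle.$$
Note that $\varrho_J$ depends only on $A$. Let $E_J$ be the event that all $2sK$ blocks of $v_J$ are $\gamma$-regular.

We claim that there is $\varepsilon_0>0$, independent of $D$ and $M$, such that
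$$\mathbb P\big(E_J,\ \varrho_J\ge\varepsilon_0\sqrt\mu\big)\ge\beta p^{sK},\qquad\beta=\frac{2^{-2sK-7}}{d_0+1}.\tag{4.9}$$

Let $k=\lceil\frac z2\log M\rceil$ and $d=k_0+2sKk$. For large $M$, (4.6) gives $2sKk\ge\frac{c+z}2\mu$. In case (II), we also have $k_0\ge s/(96\sqrt\Delta)$. Hence $d\ge\mu$ and $m\le(1-\delta)d$, where $\delta>0$ depends only on $c$ and $z$.

Let $\mathcal T$ be the set of $v\in\mathcal C$ with the following properties:

- All blocks are $\gamma$-regular.
- The component $v_0\in\mathcal C_0$ lies in the relative interior of a face of dimension $k_0$.
- Each block has norm at least $\frac14\sqrt{k/d}\,\|v\|$, and $\|v_0\|\ge\frac14\sqrt{k_0/d}\,\|v\|$.

A $\chi_j$ variable with $j\ge8$ lies in $[\sqrt j/2,2\sqrt j]$ with probability at least $1/2$. If this happens for every component, the third property holds. The components of a Gaussian projection onto $\mathcal C$ are independent, so this projection lies in $\mathcal T$ with probability at least $2\beta p^{sK}$. By Lemma 4.4(a), applied face by face, the same is true of $v_J$.

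Condition on $v_J\in\mathcal T$ and on its direction $\omega$. Let $V$ be the span of the face containing $\omega$, so $\dim V=d$. Take as an orthonormal basis of $V$ the normalized run indicators, together with any orthonormal basis for the $\mathcal C_0$ part. With $\alpha=\gamma^3/16$, we have in these coordinates
$$\omega+\big\{v\in V:\|v\|_\infty\le\alpha/\sqrt d\big\}\subset\hat{\mathcal C}\cap2B.\tag{4.10}$$

To see this, note that every amplitude of $\omega$ is at least $\gamma^2/(4\sqrt d)$. It therefore changes by a factor in $[1-\gamma/4,1+\gamma/4]$, which preserves the order of the values in each block. The component $\omega_0=(a,v)$ moves by at most $\|\omega_0\|/4$, whereas $a-\|v\|\ge\|\omega_0\|/\sqrt5$. So it stays in $\hat{\mathcal C}_0$.

We finish with an argument of Kashin type [Kas77]. For $b,t>0$, the set of unit vectors in $V\cap\omega^\perp$ with $\|v\|_1\le b\sqrt d$ has mean width at most
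$$\Big(bt+\big(\mathbb E(|\zeta|-t)_+^2\big)^{1/2}\Big)\sqrt d.$$
Choose $t$ and then $b$, depending only on $\delta$, to make this at most $\frac12\sqrt{\delta d}$.

By Lemma 4.4(a) and (T4), the row space of $G_J|_V$ misses this set with conditional probability $1-o(1)$. By Lemma 4.4(a), (T3), and (T1), its smallest singular value is at least $\delta\sqrt d/4$ with conditional probability $1-o(1)$. So with conditional probability at least $1/2$,
$$\|(G_J|_V)^{\mathsf T}y\|_1\ge b\delta d/4\quad\text{for all unit vectors }y.$$
Since $G_J\omega=0$, (4.10) now gives $\varrho_J\ge\alpha b\delta\sqrt d/4$. This proves (4.9) with $\varepsilon_0=\alpha b\delta/4$.

#### Step 4: The Second Moment

Let $J$ and $J'$ be addresses. In window $i$, let $\kappa_i\in\{0,\dots,K\}$ be the number of initial levels at which they agree.

The blocks of $J$ at levels $j\ge\kappa_i+2$ use bodies inside a core that $J'$ does not select. The corresponding Gaussian variables are independent of those used by $J'$ and of the other variables used by $J$. Apply Lemma 4.4(b) to these blocks of $J$, and then to all blocks of $J'$. This gives
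$$\mathbb P(E_J\cap E_{J'})\le p^{sK}\prod_{i=1}^sp^{K-\kappa_i-1}.$$

Let $Y$ be the number of addresses for which the event in (4.9) occurs. Then $\mathbb EY\ge\beta(Mp)^{sK}$. Given $J$ and $(\kappa_i)$, there are at most $\prod_iM^{K-\kappa_i}$ choices of $J'$. Hence
$$\mathbb EY^2\le(Mp)^{sK}\Big(\frac1p\sum_{\kappa=0}^K(Mp)^{K-\kappa}\Big)^s\le(Mp)^{2sK}\Big(\frac{K+1}p\Big)^s\max\{1,(Mp)^{-sK}\}.$$

Since $M$ is fixed and $K\to\infty$, we have $((K+1)/p)^s=e^{o(\mu)}$. Moreover, $d_0=O(\mu)$ and (4.6) give $\beta\ge e^{-3\mu/(2\log M)}$. Put $N_0=\lceil\frac12\beta(Mp)^{sK}\rceil$. The Paley–Zygmund inequality yields
$$\mathbb P(Y\ge N_0)\ge e^{-4\mu/\log M}\min\{1,(Mp)^{sK}\}.\tag{4.11}$$

#### Step 5: Proof of Proposition 2.7

We first control the remainders $R_J$. By Lemma 4.1(a) and (4.6),
$$w(\hat{\mathcal C}\cap B)^2\le d_0+1+sK(1+\log M)\le d_0+1+2\mu.$$
Both $d_0$ and $m$ are $O(\mu)$, with constants independent of $D$ and $M$. Combine (4.7), (T3), (T1), and a union bound over at most $e^\mu$ addresses. With probability at least $1-e^{-(1+|\psi'|)\mu}$,
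$$\max_J\ \max_{v\in\hat{\mathcal C}\cap2B}\|AR_Jv\|\le C'\sqrt{\mu/D},\tag{4.12}$$
where $C'$ is independent of $D$ and $M$. Fix $D$ so that $C'/\sqrt D<\varepsilon_0/2$.

Suppose that (4.12) holds and $\varrho_J\ge\varepsilon_0\sqrt\mu/2$. Then the convex cone $AT_J\hat{\mathcal C}$ is contained in no half-space, so it equals $\mathbb R^m$. By (2.2), the pattern $\sigma^J$ is not recovered.

*The case $\psi'<0$.* By (4.6), (4.11), and Lemma 4.1(b), we have $\mathbb P(Y\ge1)\ge2e^{\psi'\mu}$ if $M$ is large enough. Subtracting the probability that (4.12) fails proves the claim.

*The case $\psi'>0$.* Now $Mp\ge1$, and $N_0\ge e^{\psi'\mu}$ if $M$ is large enough. Let $\varrho^*$ be the $N_0$-th largest of the numbers $\varrho_J$. Like each $\varrho_J$, it is a $2$-Lipschitz function of $A$. By (4.11),
$$\mathbb P(\varrho^*\ge\varepsilon_0\sqrt\mu)\ge e^{-4\mu/\log M}.$$
Together with (T1), this forces
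$$\mathbb E\varrho^*\ge\big(\varepsilon_0-\sqrt{32/\log M}\big)\sqrt\mu\ge\tfrac34\varepsilon_0\sqrt\mu$$
for large $M$. A second application of (T1) shows that $\varrho^*\ge\varepsilon_0\sqrt\mu/2$ with probability at least $1-e^{-\varepsilon_0^2\mu/128}$. Hence $Z\ge N_0$ with probability tending to one. ∎

### 4.5 Proof of Theorems 2.3 and 2.5

Deleting rows of $A$ enlarges its kernel, so a pattern that is not recovered remains so.

*Theorem 2.3.* By passing to subsequences, we may assume that $\Delta\log^2L$ converges in $[0,\infty]$. If the limit is positive or infinite, choose $\max(1,e-\varepsilon)<c<z<e$ and $0<\psi'<\psi(z)$. The claim then follows from Proposition 2.7.

If the limit is zero, then $\mu=o(s/\sqrt\Delta)$. Use Step 1(a) with $\nu_i=i\ell$. In this case $T_0$ is an isometry, and eventually $m\le d_0/16$. By (4.5) and (T3),
$$\mathbb E\min_{\|y\|=1}\max_{v\in\mathcal C_0\cap B}\langle y,AT_0v\rangle\ge\sqrt{d_0/8}-\sqrt{d_0/16}\longrightarrow\infty.$$
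By (T1), $AT_0\mathcal C_0=\mathbb R^m$ with probability tending to one. Now (2.2) applies. ∎

*Theorem 2.5.* Apply Proposition 2.6 with $z=c$, $\varepsilon=0$, and $\tau^2=\sqrt{n/H}$. By (2.1),
$$\mathbb EZ\le2(2eL)^s\exp\big(-m\log c+(c-1)\mu+C_cs/\sqrt\Delta\big)=e^{(\psi(c)+o(1))\mu}.$$
Markov's inequality gives the upper bounds in (a) and (b). For the lower bounds, apply Proposition 2.7(I) with parameters $c<c'<z$ close to $c$, and use the continuity of $\psi$. ∎
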